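\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\par\bigskip}

\newcommand{\eop}{\bigstar}
\newcommand{\ma}{\mathfrak A}
\newcommand{\mb}{\mathfrak B}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\udwo}{\mathrm{UDWO}}
\newcommand{\rest}{{\restriction}}

\title{A Short Proof that Chain Logic is above\\ Shelah's Infinitary Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\v zamonja and V\"a\"an\"anen proved that if $\kappa=\beth_\kappa$ has countable cofinality, then Karp's chain logic is above Shelah's logic $L^1_\kappa$. We give a short proof directly from the definitions. It measures formulas by their rank as sets, and needs no auxiliary game, no inductive count of formulas and no assumption on the cofinality of $\kappa$.

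As a complement, we discuss their two maximality statements. The one for a single singular cardinal follows from the same one-step lemma. The one for strong limits of singular cardinals fails at $\beth_{\omega^2}$.
\end{abstract}

\section{Introduction}\label{intro}
For $\kappa=\beth_\kappa$, Shelah \cite{Sh797} found a logic $L^1_\kappa$ which has both Interpolation and a characterisation in the style of Lindstr\"om \cite{Lindstrom}. Its sentences are classes of models closed under a game in which the second player may postpone her answers. Karp's much older chain logic \cite{KarpChain} keeps the formulas of $L_{\kappa,\kappa}$, but presents each model as the union of a countable chain and asks that every string of witnesses come from one level of the chain. The main theorem of D\v zamonja and V\"a\"an\"anen \cite[Theorem 5.7]{DV} connects the two: if $\kappa=\beth_\kappa$ has countable cofinality, then $L^1_\kappa$ is below chain logic in the Chu order. Our purpose is to give a simpler proof of that theorem (Theorem \ref{main}).

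The proof in \cite{DV} introduces an Ehrenfeucht--Fra\"\i ss\'e game for chain models and then has three steps. The new game is matched with quantifier rank, by an appeal to the proof of Karp's theorem \cite{KarpFinite} (Lemma 5.2 there). The formulas of each quantifier rank are counted by transfinite induction, so that classes closed under the new game can be defined in $L_{\kappa,\kappa}$ (Lemma 5.4). Finally, Shelah's game is simulated in the new game, two rounds for one (Lemma 5.6). Later work on $L^1_\kappa$ has dealt with a syntactic approximation \cite{KVV}, iterated ultrapowers \cite{KV} and variants of the game \cite{VV}. We know of no other proof of the comparison with chain logic.

We make two changes. The first is to replace quantifier rank by rank in the cumulative hierarchy. A logical operation raises the rank of a set by a finite amount, which is all that a back-and-forth step needs. A formula in $V_\kappa$ automatically belongs to $L_{\kappa,\kappa}$, so there is nothing left to count. The second change is to let Player II postpone her answers by even amounts only. Then everything due in a given round lies in one of the two models, and one existential formula supplies her move. She can thus play Shelah's game directly, with its own clock. The auxiliary game, Karp's theorem and the simulation all disappear, and the proof contains no transfinite induction.

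The idea of reading the postponements off the chain is due to D\v zamonja and V\"a\"an\"anen. Extending a partial isomorphism by quantifying a conjunction, and defining a class by a disjunction of types, are classical devices \cite{KarpFinite,Scott}. Cutting a fragment out of an infinitary language by intersecting it with a transitive set is familiar from \cite{BarwiseBook}.

The paper \cite{DV} also has two statements on the maximality of chain logic, which are independent of the comparison theorem. We reprove its Theorem 6.5 for vocabularies of finite arities (Theorem \ref{quasi}), and we show that its Theorem 6.11 is false in the generality stated (Theorem \ref{counter}).

\subsection{Organisation, background and notation}
The definitions are recalled in \S\ref{sec:chain} and \S\ref{sec:Shelah}. The whole proof of the main theorem is in \S\ref{sec:main}. Maximality is treated in \S\ref{sec:max}, which a reader interested only in the main theorem may omit. We close with some remarks in \S\ref{fin}.

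Vocabularies consist of constants and relation symbols, the latter possibly of infinite arity. A partial isomorphism is a partial map preserving atomic formulas, including equalities, and their negations. In $L_{\lambda,\delta}$ the variables are $v_\xi$ for $\xi<\delta$, conjunctions and disjunctions have size $<\lambda$, and quantifier strings and sets of free variables have size $<\delta$. In $L_{\infty,\delta}$ conjunctions and disjunctions may have any size. As usual, formulas are sets: $R(\bar t)$, $\neg\varphi$, $\bigwedge\Phi$, $\bigvee\Phi$ and $\exists\bar y\,\varphi$ are the finite sequences $\langle R,\bar t\rangle$, $\langle\neg,\varphi\rangle$, $\langle\wedge,\Phi\rangle$, $\langle\vee,\Phi\rangle$ and $\langle\exists,\bar y,\varphi\rangle$. The logical symbols are hereditarily finite, and $v_\xi=\langle 0,\xi\rangle$.

\section{Chain logic and Chu transforms}\label{sec:chain}

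\begin{definition}
A {\em (weak) chain model} $\ma=(A_n)_{n<\omega}$ is a model $A$ together with subsets $A_0\subseteq A_1\subseteq\ldots$, its {\em levels}, whose union is $A$. A set or sequence is {\em bounded} if it is contained in one level. The relation $\models^c$ is defined like ordinary satisfaction, except that quantifier strings range over bounded sequences. The formulas of $L_{\kappa,\kappa}$ with this semantics form the logic $L^{c,\ast}_{\kappa,\kappa}$.
\end{definition}

We always write $A$ and $B$ for the underlying models of $\ma$ and $\mb$. Logics with different notions of a model are compared as in \cite[Definition 2.2]{DV}. A logic is here a triple consisting of sentences, a satisfaction relation and models.

\begin{definition}\label{Chu}
We write $(L,\models,S)\le(L',\models',S')$ if there are maps $f:L\to L'$ and $g:S'\to S$ such that for all $\varphi\in L$:
\begin{itemize}
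\item (adjointness) $M\models' f(\varphi)$ iff $g(M)\models\varphi$, for every $M\in S'$;
\item (density) if $\varphi$ has a model in $S$, then it has one in the range of $g$.
\end{itemize}
\end{definition}

\section{Shelah's logic}\label{sec:Shelah}

\begin{definition}\label{game}
Let $A,B$ be models of one vocabulary, $\theta$ a cardinal and $\beta$ an ordinal. Put $\beta_{-1}=\beta$. Round $n$ of the game $\BG^\beta_\theta(A,B)$ is played as follows.
\begin{enumerate}
\item Player I picks $\beta_n<\beta_{n-1}$ and a set $X_n$ of size $\le\theta$, with $X_n\subseteq A$ for even $n$ and $X_n\subseteq B$ for odd $n$.
\item Player II picks $h_n:X_n\to\omega$ and a partial isomorphism $\pi_n$ from $A$ to $B$ extending her earlier ones. An element $x\in X_i$ is {\em due} in round $i+h_i(x)$. If it is due in round $n$, it must be in the domain of $\pi_n$ for even $i$, and in the range of $\pi_n$ for odd $i$.
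\end{enumerate}
The first player who cannot move loses.\footnote{In \cite{DV} the sets $X_n$ all have the same size. This only restricts Player I, so the strategy given below wins that version too.}
\end{definition}

\begin{definition}\label{sentence}
Let $\kappa=\beth_\kappa$. A class $K$ of $\tau$-models is a {\em sentence of $L^1_\kappa$} if there are $\theta,\beta<\kappa$ and $\tau_0\subseteq\tau$, of size $<\kappa$ and with arities bounded below $\kappa$, such that $A\in K\iff B\in K$ whenever II has a winning strategy in $\BG^\beta_\theta(A\rest\tau_0,B\rest\tau_0)$. We let $A\models_{L^1_\kappa}K$ iff $A\in K$.
\end{definition}

Thus $K$ is a union of classes of the equivalence relation generated by the game. That a sentence depends on only a small part $\tau_0$ of the vocabulary belongs to the standard definition of $L^1_\kappa$, in which arities are finite (see \cite[\S1]{KV}). In \cite{DV} it is used tacitly, when formulas are counted.

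\section{Translating $L^1_\kappa$ into chain logic}\label{sec:main}
Let $\delta$ be an infinite cardinal, and consider a vocabulary with at most $\delta$ symbols, each of arity $<\delta$. After renaming, its symbols are elements of $V_\delta$. By a {\em tuple} in a chain model we mean a bounded sequence of length $<\delta$. The concatenation of two tuples is a tuple.

\begin{definition}
Let $F_\alpha$ be the set of formulas of $L_{\infty,\delta}$ which belong to $V_{\delta+\omega\cdot(\alpha+1)}$. For a tuple $\bar a=(a_\xi)_{\xi<\zeta}$ in $\ma$, let
\[
\tp_\alpha(\ma,\bar a)=\{\varphi((v_\xi)_{\xi<\zeta})\in F_\alpha:\ \ma\models^c\varphi[\bar a]\}.
\]
We omit $\bar a$ when it is empty.
\end{definition}

Strings of $<\delta$ variables and constants are subsets of $V_\delta$, and forming a finite sequence raises rank by a finite amount. So the sets $F_\alpha$, which increase with $\alpha$, contain all atomic formulas and are closed under negation and quantification. For the same reason, a formula $\bigwedge\Phi$ or $\bigvee\Phi$ with $\Phi\subseteq F_\alpha$ is in $F_{\alpha+1}$.

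\begin{lemma}\label{step}
Suppose that $\tp_\beta(\ma,\bar a)=\tp_\beta(\mb,\bar b)$ and $\alpha<\beta$. Then for every tuple $\bar c$ in $\ma$ there is a tuple $\bar d$ in $\mb$ with $\tp_\alpha(\ma,\bar a\bar c)=\tp_\alpha(\mb,\bar b\bar d)$.
\end{lemma}

\begin{proof}
Let $\bar y$ be the variables corresponding to $\bar c$. The formula $\exists\bar y\bigwedge\tp_\alpha(\ma,\bar a\bar c)$ is in $F_\beta$ and holds of $\bar a$, so it holds of $\bar b$. A witness is a tuple $\bar d$ with $\tp_\alpha(\ma,\bar a\bar c)\subseteq\tp_\alpha(\mb,\bar b\bar d)$. Equality follows since $F_\alpha$ is closed under negation.
$\eop_{\ref{step}}$
\end{proof}

\begin{theorem}\label{main}
Let $\kappa=\beth_\kappa$, and let $\KK$ and $\KK^c$ be the classes of all models and of all weak chain models of a vocabulary $\tau$. For every sentence $K$ of $L^1_\kappa$ there is a sentence $f(K)$ of $L_{\kappa,\kappa}$ such that for all $\ma\in\KK^c$,
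\begin{equation}\label{adjoint}
\ma\models^c f(K)\iff A\in K.
\end{equation}
Consequently
$(L^1_\kappa,\models_{L^1_\kappa},\KK)\le(L^{c,\ast}_{\kappa,\kappa},\models^c,\KK^c)$.
\end{theorem}

\begin{proof}
Let $\theta,\beta,\tau_0$ be as in Definition \ref{sentence}, and fix an infinite cardinal $\delta<\kappa$ above $\theta$, $|\tau_0|$ and the arities in $\tau_0$. Formulas and partial isomorphisms will refer to $\tau_0$. Define
\[
f(K)=\bigvee\Big\{\bigwedge\tp_\beta(\ma):\ \ma\in\KK^c,\ A\in K\Big\}.
\]
The disjuncts form a subset of $F_{\beta+1}$, so $f(K)\in V_\gamma$ for $\gamma=\delta+\omega\cdot(\beta+3)<\kappa$. Since $|V_\gamma|\le\beth_\gamma<\kappa$, it is a sentence of $L_{\kappa,\kappa}$.

If $A\in K$, then $\ma$ satisfies its own disjunct. Conversely, suppose that $\mb\models^c f(K)$. As $F_\beta$ is closed under negation, $\tp_\beta(\mb)=\tp_\beta(\ma)$ for some $\ma$ with $A\in K$. To see that $B\in K$, we show that II wins $\BG^\beta_\theta(A,B)$.

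She lets $h_n(x)=2k$, where $k$ is the first level containing $x$ in the model from which $X_n$ was taken. Starting from the empty tuples, she builds longer and longer tuples $\bar a,\bar b$ so that after round $n$
\begin{equation}\label{invariant}
\tp_{\beta_n}(\ma,\bar a)=\tp_{\beta_n}(\mb,\bar b).
\end{equation}
This holds for $n=-1$. Consider an even round $n$. If $x\in X_i$ is due now and $h_i(x)=2k$, then $i+2k=n$. Hence $i$ is even and $x\in A_k\subseteq A_n$. There are at most $(n+1)\cdot\theta<\delta$ such elements, so they can be listed as a tuple $\bar c$ in $\ma$. Since $\beta_n<\beta_{n-1}$, Lemma \ref{step} gives $\bar d$ such that (\ref{invariant}) holds for $\bar a\bar c$ and $\bar b\bar d$. She plays $\pi_n:\bar a\bar c\mapsto\bar b\bar d$, which is a partial isomorphism because $F_{\beta_n}$ contains the atomic formulas. In odd rounds she does the same with $\ma$ and $\mb$ exchanged. So she can always move, and (\ref{adjoint}) is proved.

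Finally, let $g(\ma)=A$. Then (\ref{adjoint}) is adjointness. Density holds because every model carries a constant chain, so $g$ is onto.
$\eop_{\ref{main}}$
\end{proof}

There is no such translation in the other direction, for the reason given in \cite[Theorem 5.9]{DV}: truth can depend on the chain. For instance, on the negative integers the sentence $\exists(v_n)_{n<\omega}\bigwedge_n v_{n+1}<v_n$ is true with the constant chain and false with a chain of finite sets.

\section{On the maximality of chain logic}\label{sec:max}
In this section arities are finite. A chain model is {\em proper} if $|A_n|<|A_{n+1}|$ for all $n$. A {\em chain isomorphism} is an isomorphism which, together with its inverse, sends bounded sets to bounded sets. We call a logic on weak chain models {\em regular} if it respects reducts, renamings and chain isomorphisms, and is closed under negation, finite conjunction and relativisation to unary predicates.

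\begin{definition}
Fix a binary relation symbol $<$. A sentence has {\em $\lambda$-long models} if for every $\alpha<\lambda^+$ it has a chain model in which $<$ well orders its field in type $\ge\alpha$. It is {\em $\lambda$-good} if either it does not have $\lambda$-long models, or it has a proper chain model of size $\le\lambda$ in which $<$ is not a well order.

A logic satisfies $\udwo_\kappa$ if each of its sentences is $\kappa$-good. It satisfies $\udwo_{<\kappa}$ if each of its sentences is $\lambda$-good for some $\lambda<\kappa$.
\end{definition}

These are the two forms of undefinability of well order in \cite[Definition 6.2]{DV}.

\subsection{One singular cardinal}
The following is \cite[Theorem 6.5]{DV}, stated in terms of definability and with the closure assumptions made explicit. As there, the argument is that of Lindstr\"om and Barwise \cite{Lindstrom,BarwiseAxioms}. Lemma \ref{step} takes the place of the lemmas on games.

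\begin{theorem}\label{quasi}
Let $\kappa$ be singular of countable cofinality and $|\tau|\le\kappa$. Suppose that a regular logic contains $L^{c,\ast}_{\kappa,\kappa}$ and satisfies $\udwo_\kappa$. Then each of its $\tau$-sentences $\varphi$ is equivalent on chain models to a sentence of $L_{\infty,\kappa}$ lying in $V_\gamma$ for some $\gamma<\kappa^+$. In particular, that sentence has quantifier rank $<\gamma$ and belongs to $L_{\beth_\gamma^+,\kappa}$.
\end{theorem}

\begin{proof}
Take $\delta=\kappa$. If for some $\alpha<\kappa^+$ the truth of $\varphi$ in $\ma$ depends only on $\tp_\alpha(\ma)$, then $\bigvee\{\bigwedge\tp_\alpha(\ma):\ma\models\varphi\}$ is as required. Suppose not. For each infinite $\alpha<\kappa^+$ choose $\ma\models\varphi$ and $\mb\models\neg\varphi$ with $\tp_\alpha(\ma)=\tp_\alpha(\mb)$. Let $W$ be the set of pairs of tuples $w=(\bar a,\bar b)$ with $\tp_0(\ma,\bar a)=\tp_0(\mb,\bar b)$.

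Form a chain model whose $n$-th level is the disjoint union of $A_n$, $B_n$, $\alpha$ and $W$. Name $A$ and $B$ by predicates $P$ and $P'$, use a disjoint copy of $\tau$ for $B$, and let $<$ be the order of $\alpha$. Add a ternary relation whose section $G_w$ at $w=(\bar a,\bar b)$ is the map $\bar a\mapsto\bar b$. For $u<\alpha$ let $I(w,u)$ mean that $\tp_u(\ma,\bar a)=\tp_u(\mb,\bar b)$. The following hold, the last by Lemma \ref{step}.
\begin{enumerate}[(i)]
\item The $P$-part satisfies $\varphi$, the $P'$-part satisfies the copy of $\neg\varphi$, and $<$ is a linear order.
\item Each $G_w$ is a partial isomorphism between these parts, and its field is covered by a tuple.
\item For each $u$ in the field of $<$ there is $w$ with $I(w,u)$.
\item If $I(w,u)$, $u'<u$ and $\bar c$ is a tuple in $P$ (in $P'$), then there is $w'$ with $I(w',u')$ such that $G_{w'}$ extends $G_w$ and has $\bar c$ in its domain (range).
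\end{enumerate}
Clauses (ii)--(iv) can be written in $L_{\kappa,\kappa}$, since a conjunction or disjunction of size $\kappa$ splits into $\omega$ smaller ones. So (i)--(iv) form a sentence of our logic with $\kappa$-long models. It therefore has a proper model $(C_n)_{n<\omega}$ of size $\le\kappa$ with a sequence $u_0>u_1>\ldots$. Each $C_n$ has size $<\kappa$. By (iii) and (iv) there are $w_k$ with $I(w_k,u_k)$ such that the maps $G_{w_k}$ increase and cover in turn $P\cap C_0$, $P'\cap C_0$, $P\cap C_1$, and so on. By (ii) their union is a chain isomorphism between the two parts, contradicting (i).
$\eop_{\ref{quasi}}$
\end{proof}

\subsection{A strong limit of singular cardinals}
Let $\kappa$ be a strong limit cardinal which is a limit of singular cardinals of countable cofinality. Let $L^c_{<\kappa,<\kappa}$ be $\bigcup_{\lambda<\kappa}L_{\lambda,\lambda}$ with the chain semantics. Theorem 6.11 of \cite{DV} asserts that every logic $\LL^\ast\ge L^c_{<\kappa,<\kappa}$ on chain models with $\udwo_{<\kappa}$ satisfies $\LL^\ast\le L^c_{<\kappa,<\kappa}$. It is deduced there by applying Theorem \ref{quasi} at cardinals $\lambda<\kappa$. However, the resulting conjunctions have size up to $\beth_\gamma$ with $\gamma<\lambda^+$, and this need not be below $\kappa$. We show that the obstacle is real. For earlier results on the non-maximality of infinitary logics, see \cite{Harrington,SV}.

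\begin{theorem}\label{counter}
Let $\kappa=\beth_{\omega^2}$. There is a regular logic $\LL^\ast$ which contains $L^c_{<\kappa,<\kappa}$, satisfies $\udwo_{<\kappa}$, and has more than $\kappa$ inequivalent sentences in the vocabulary of one binary relation. In this vocabulary $\LL^\ast\nleq L^c_{<\kappa,<\kappa}$.
\end{theorem}

We use the following theorem of Makkai and Cunningham (\cite[Theorem 4.1]{Makkai}, \cite[Theorem 3.4.2]{Cunningham}; see \cite[Theorem 6.1]{DV}). {\em If $\lambda$ is a singular strong limit of countable cofinality, then an $L_{\lambda,\lambda}$-sentence with $\lambda$-long models has a chain model with all levels of size $<\lambda$ in which $<$ is not a well order.} This model can be taken proper: add to the sentence that there are bounded sets of every size $<\lambda$, and then thin out the chain. So every $L_{\lambda,\lambda}$-sentence is $\lambda$-good.

Let $T$ be the set of infinite transitive subsets of $V_{\omega^2}$. A binary relation $E$ {\em codes} $t\in T$ if, on its field, it is isomorphic to $(t,\in)$. Such a $t$ is unique. If $|t|\le\lambda$, then ``$E$ codes $t$'' is expressible in $L_{\lambda^+,\omega}$, using extensionality and the usual formulas
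\[
\epsilon_a(x):\quad(\forall y\,E\,x)\bigvee_{b\in a}\epsilon_b(y)\ \wedge\ \bigwedge_{b\in a}(\exists y\,E\,x)\,\epsilon_b(y)\qquad(a\in t).
\]
Also, ``$E$ and $E'$ code the same member of $T$'' is expressible in $L_{\omega_1,\omega}$. Indeed, let $\rho_\gamma(x,y)$ say that $\bigvee_{\eta<\gamma}\rho_\eta$ relates every $E$-predecessor of $x$ to some $E'$-predecessor of $y$, and vice versa. By induction, it holds iff $x$ and $y$ lie in the well-founded parts, have rank $\le\gamma$ and have the same Mostowski collapse. Now say that $E,E'$ are extensional with infinite fields, and that $\bigvee_{\gamma<\omega^2}\rho_\gamma$ relates each point of either field to a point of the other.

For a set $S$, let $L_{\lambda,\lambda}[S]$ be the extension of $L_{\lambda,\lambda}$ by quantifiers $Q_s$ $(s\in S)$, applied only to formulas with finitely many free variables. Under an {\em interpretation} $J:S\times T\to2$, the formula $Q_s xy\,\chi(x,y,\bar z)$ says that $\chi(\cdot,\cdot,\bar z)$ codes some $t$ with $J(s,t)=1$. A {\em $\lambda$-condition} is a partial function from $S\times T$ to $2$, of size $\le\lambda$, which mentions only sets $t$ of size $\le\lambda$.

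\begin{lemma}\label{secure}
Let $\lambda$ be a singular strong limit of countable cofinality and $\psi$ a sentence of $L_{\lambda,\lambda}[S]$. Every $\lambda$-condition $p$ extends to a $\lambda$-condition $q$ such that $\psi$ is $\lambda$-good under every interpretation extending $q$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ has $\lambda$-long models under some $J\supseteq p$, as otherwise $q=p$ works. There are at most $\lambda$ subformulas of $\psi$ of the form $Q_{s_i}xy\,\chi_i(x,y,\bar z_i)$. Take a new predicate $R_i(\bar z_i)$ for each. For a subformula $\chi$ of $\psi$, let $\chi^\ast$ be the result of replacing its outermost subformulas of this form by the new predicates. Let $\psi'$ be the conjunction of $\psi^\ast$ with the following statements, for all $i,j,\bar z,\bar z'$.
\begin{enumerate}[(a)]
\item If $R_i(\bar z)$, then $\chi_i^\ast(\cdot,\cdot,\bar z)$ codes a member of $T$.
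\item If $s_i=s_j$, and $\chi_i^\ast(\cdot,\cdot,\bar z)$ and $\chi_j^\ast(\cdot,\cdot,\bar z')$ code the same member of $T$, then $R_i(\bar z)\leftrightarrow R_j(\bar z')$.
\item If $p(s_i,t)$ is defined and $\chi_i^\ast(\cdot,\cdot,\bar z)$ codes $t$, then $R_i(\bar z)$ has truth value $p(s_i,t)$.
\end{enumerate}
Since $\lambda$ is singular, $\psi'$ can be written in $L_{\lambda,\lambda}$. Every model of $\psi$ under $J$ expands to a model of $\psi'$. Hence $\psi'$ has a proper model $\ma$ of size $\le\lambda$ in which $<$ is not a well order. Extend $p$ by letting $q(s_i,t)$ be the truth value of $R_i(\bar a)$ whenever $\chi_i^\ast(\cdot,\cdot,\bar a)$ codes $t$ in $\ma$. This is consistent by (b) and (c), and it gives a $\lambda$-condition because $|A|\le\lambda$ and each $\bar a$ is finite. Under any interpretation extending $q$, induction on subformulas, using (a), shows that $\chi$ and $\chi^\ast$ are equivalent in $\ma$. So $\ma$ is a model of $\psi$.
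$\eop_{\ref{secure}}$
\end{proof}

\begin{proof} (of Theorem \ref{counter})
Let $\lambda_n=\beth_{\omega\cdot(n+1)}$, and let $S_n$ be the set of finite sequences $\prod_{k<n}\lambda_k$. By recursion on $n$ we build a $\lambda_{n+1}$-condition $p_n$ for the index set $S_n$, in three steps.
\begin{enumerate}
\item Start with the function $(s,t)\mapsto p_{n-1}(s\rest(n-1),t)$, or with $\emptyset$ if $n=0$. It has size $\le\lambda_n$.
\item For $s\in S_n$ choose distinct sets $t_s\in T$ of size $\lambda_n$, not yet mentioned. There are enough among the sets $V_{\omega\cdot(n+2)}\cup\{y\}$ with $y\subseteq V_{\omega\cdot(n+2)}$. Give $(s',t_s)$ the value $1$ if $s'=s$ and $0$ otherwise.
\item Up to renaming symbols other than $<$, there are at most $2^{\lambda_n}<\lambda_{n+1}$ sentences in $L_{\lambda_n,\lambda_n}[S_n]$. Apply Lemma \ref{secure} with $\lambda=\lambda_{n+1}$ to each in turn, taking unions at limit stages.
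\end{enumerate}
Let $S=\prod_{k<\omega}\lambda_k$, so that $|S|>\kappa$ by K\"onig's theorem. Let $J(b,t)=p_n(b\rest n,t)$ if this is defined for some $n$, and $J(b,t)=0$ otherwise. Step 1 makes this unambiguous. Let $\LL^\ast$ consist of the sentences of $\bigcup_n L_{\lambda_n,\lambda_n}[S]$ which use only finitely many of the symbols $Q_b$, interpreted by $J$. This logic is regular; to relativise $Q_b xy\,\chi$ to $P$, use $Q_b xy\,(P(x)\wedge P(y)\wedge\chi^P)$.

Given $\psi\in\LL^\ast$, choose $n$ so that $\psi\in L_{\lambda_n,\lambda_n}[S]$ and the indices $b$ occurring in $\psi$ have distinct restrictions to $n$. Replacing each $Q_b$ by $Q_{b\rest n}$ gives a sentence which, under a suitable interpretation extending $p_n$, has the same models as $\psi$. By Step 3, $\psi$ is $\lambda_{n+1}$-good. Thus $\LL^\ast$ satisfies $\udwo_{<\kappa}$.

By Step 2 the sentences $\sigma_b=Q_b xy\,E(x,y)$, for $b\in S$, are pairwise inequivalent. But $L^c_{<\kappa,<\kappa}$ has only $\kappa$ sentences in the vocabulary $\{E\}$. If $(f,g)$ were as in Definition \ref{Chu}, then $f(\sigma_b)=f(\sigma_{b'})$ for some $b\ne b'$. By adjointness, the satisfiable sentence $\neg(\sigma_b\leftrightarrow\sigma_{b'})$ would have no model in the range of $g$, contradicting density.
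$\eop_{\ref{counter}}$
\end{proof}

\section{Concluding remarks}\label{fin}
The proof of Theorem \ref{main} never uses the cofinality of $\kappa$, and it places $f(K)$ in $L_{\lambda,\lambda}$ for some $\lambda<\kappa$. Restricted to constant chains, it also reproves Shelah's theorem \cite{Sh797} that $L^1_\kappa$ is contained in $\bigcup_{\lambda<\kappa}L_{\lambda,\lambda}$ with the ordinary semantics.

The construction in Theorem \ref{counter} relies on having $\kappa$ sets whose ranks are bounded below $\kappa$, which is impossible when $\kappa=\beth_\kappa$. We have not decided whether $L^c_{<\kappa,<\kappa}$ is maximal among regular logics with $\udwo_{<\kappa}$ in that case.

\begin{thebibliography}{99}

\bibitem{BarwiseAxioms} J. Barwise. Axioms for abstract model theory. {\em Ann. Math. Logic} 7 (1974), 221--265.

\bibitem{BarwiseBook} J. Barwise. {\em Admissible Sets and Structures}. Springer, 1975.

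\bibitem{Cunningham} E. Cunningham. Ph.D. thesis, University of Maryland, 1974.

\bibitem{DV} M. D\v zamonja and J. V\"a\"an\"anen. Chain logic and Shelah's infinitary logic. {\em Israel J. Math.} 245 (2021). Statement numbers refer to arXiv:1908.01177.

\bibitem{Harrington} L. Harrington. Extensions of countable infinitary logic which preserve most of its nice properties. {\em Arch. Math. Logik} 20 (1980), 95--102.

\bibitem{KarpFinite} C. Karp. Finite-quantifier equivalence. In {\em The Theory of Models}, North-Holland, 1965, 407--412.

\bibitem{KarpChain} C. Karp. Infinite-quantifier languages and $\omega$-chains of models. In {\em Proceedings of the Tarski Symposium}, Amer. Math. Soc., 1974, 225--232.

\bibitem{KVV} S. Kivim\"aki, J. V\"a\"an\"anen and A. Villaveces. Cartagena logic. arXiv:2108.13495.

\bibitem{KV} S. Kivim\"aki and B. Veli\v ckovi\'c. Characterization of $\mathcal L^1_\kappa$. arXiv:2303.10759.

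\bibitem{Lindstrom} P. Lindstr\"om. On extensions of elementary logic. {\em Theoria} 35 (1969), 1--11.

\bibitem{Makkai} M. Makkai. Generalizing Vaught sentences from $\omega$ to strong cofinality $\omega$. {\em Fund. Math.} 82 (1974), 105--119.

\bibitem{Scott} D. Scott. Logic with denumerably long formulas and finite strings of quantifiers. In {\em The Theory of Models}, North-Holland, 1965, 329--341.

\bibitem{Sh797} S. Shelah. Nice infinitary logics. {\em J. Amer. Math. Soc.} 25 (2012), 395--427.

\bibitem{SV} S. Shelah and J. V\"a\"an\"anen. A note on extensions of infinitary logic. {\em Arch. Math. Logic} 44 (2005), 63--69.

\bibitem{VV} J. V\"a\"an\"anen and B. Veli\v ckovi\'c. On some infinitary logics. arXiv:2402.13344.

\end{thebibliography}

\end{document}
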